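\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dist}{\operatorname{dist}}

\title[Global recovery of the wave speed]{Global Lipschitz recovery of the wave speed from one measurement with unknown initial velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit initial displacement, independent of the medium, for which one boundary flux determines the wave speed, and even the whole Riemannian metric, with global Lipschitz stability. The initial velocity is unknown and the dimension is any $n\ge2$. For partial data the geometrical control condition suffices. For full data no condition on the geodesics is needed, and the observation time is optimal. In dimension two we also prove a global two-sided Lipschitz estimate, for the speed and the initial velocity together, for an open and dense set of smooth inputs. Finally, smooth counterexamples in a ball show that the genericity hypothesis in Acosta's uniqueness theorem cannot simply be deleted.
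\end{abstract}

\maketitle

\section{Introduction}

Pressure waves in an anisotropic body $\Omega\subset\R^n$ are commonly modeled by
\begin{align}
\partial_t^2w=\A_Gw,\qquad
\A_Gw=\mu^{-1}\operatorname{div}_G(\mu\operatorname{grad}_Gw)
=\varrho^{-1}\nabla\cdot(\varrho\,G^{-1}\nabla w), \label{wave}
\end{align}
where $G$ is a Riemannian metric, $\mu>0$ is a weight and $\varrho=\mu\sqrt{\det G}$. When $G=c^{-2}g$ with $g$ known, $c$ is called the wave speed. We want to find $c$, or more generally $G$, from the boundary flux of one wave. We may choose the initial displacement of this wave, called the illumination, but we do not know its initial velocity.

The closest earlier results are of three kinds.
\begin{itemize}
\item[(i)] The Carleman method of Bukhgeim and Klibanov \cite{BK} gives uniqueness and stability for the speed when both initial data are known and a convexity condition holds \cite{IY,KY,SU}. Several principal coefficients can be found from finitely many experiments \cite{BJY}. The recent works \cite{CJLTZ,MZ,Mor} allow unknown initial data. Their stability results retain a convexity condition and impose a structural relation on the unknowns.
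\item[(ii)] Acosta \cite{Ac} replaced convexity by the geometrical control condition (GCC) and allowed an unknown initial velocity. His Main Theorem 1 gives uniqueness and local Lipschitz stability for $n=2$, provided that $\sigma=\A_g\tilde w$ does not vanish at $t=0$ and belongs to a certain open and dense set of functions. Here $\tilde w$ is the wave in the competing medium. Thus $\sigma$ depends on the unknowns, and the theorem does not say which inputs place it in that set. For $n\ge3$ his Main Theorems 2 and 3 are also generic. They require either $n+1$ illuminations, or a flow condition and boundary values of $c$.
\item[(iii)] Helin, Lassas and Oksanen \cite{HLO} recover a simple metric up to isometry from one rough boundary source. Ilmavirta, Saksala, Tarikere and Uhlmann \cite{ISTU} prove uniqueness of a smooth speed without geometric assumptions, from separate recordings of point sources placed at all points of the domain.
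\end{itemize}

We prove the following.
\begin{itemize}
\item[(a)] For one explicit illumination, the stability estimate of \cite[Main Theorem 1]{Ac} holds with the same norms, globally, in every dimension and for the whole metric. There is no genericity, positivity or flow condition. With full data the GCC is not needed either. With partial data, a single ray from a point to the accessible boundary gives the estimate near that point (Main Theorem \ref{T1}).
\item[(b)] For $n=2$ and smooth waves, genericity can be placed on the input. One input then works against a whole class of competing speeds and velocities, and the estimate is two-sided (Main Theorem \ref{T2}).
\item[(c)] Uniqueness does not hold for every input satisfying the positivity condition. It fails in the Euclidean ball, with full data for all positive times. The regularity gap that we assume in (a), between the illumination and the other data, cannot be dropped either (Main Theorem \ref{T3}).
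\end{itemize}

The idea behind (a) is that a wave packet placed at $x$ with wave vector $\xi$ oscillates in time with frequency $(G^{-1}(x)\xi\cdot\xi)^{1/2}$, wherever it travels afterwards. So it suffices that a fixed part of the packet reaches the detector. Packing countably many experiments into one rough input is an idea found in \cite{HLO,FK}. The analytic Fredholm step in (b) is adapted from \cite{Ac}. In (c) we borrow two devices from the theory of the interior transmission problem: the asymptotics for radial media \cite{CM} and the reduction to a fourth order equation \cite{RySl}. Section \ref{S2} collects known facts, Section \ref{S3} states the results and Section \ref{S4} proves them.

\section{Background on Boundary Observation}\label{S2}

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain with Euclidean outward normal $\nu$. Let $\Gamma\subset\partial\Omega$ be open and nonempty, and let $\tau>0$. For $r\in\R$ we write $\|\cdot\|_r$ for the norm of $H^r((0,\tau);L^2(\Gamma))$, the space of restrictions of elements of $H^r(\R;L^2(\Gamma))$.

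\begin{definition}
For an integer $k\ge2$ and $M\ge1$, the class $\mathcal M_k(M)$ consists of the media $(G,\mu)$ with
\[
\|G^{-1}\|_{C^k(\Ob)}\le M,\quad \|\varrho\|_{C^k(\Ob)}\le M,\quad G^{-1}\ge M^{-1}I,\quad \varrho\ge M^{-1}.
\]
\end{definition}

Let $\Lambda=(-\A_G)^{1/2}$, with Dirichlet conditions, in $L^2(\Omega,\varrho\,dx)$, and let $\|\cdot\|$ be the norm of this space. Uniformly in the class, the spectrum of $\Lambda$ is bounded away from zero and $\|\Lambda\phi\|$ is equivalent to the $H^1_0$ norm. A finite energy solution of $\partial_t^2v-\A_Gv=F$ that vanishes on $\partial\Omega$ satisfies the hidden regularity estimate \cite{LLT}
\begin{align}
\|\partial_\nu v\|_{L^2((0,\tau)\times\partial\Omega)}\lesssim
\|\Lambda v(0)\|+\|\partial_tv(0)\|+\|F\|_{L^1((0,\tau);L^2(\Omega))}. \label{hidden}
\end{align}
Its multiplier proof uses one derivative of the coefficients, so the constant is uniform in the class. Differentiation in $t$ and interpolation give
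\begin{align}
\|\partial_\nu e^{\pm it\Lambda}\phi\|_r\lesssim\|\Lambda^{r+1}\phi\|,\qquad r\in\R. \label{scale}
\end{align}
For $r<0$ this defines the flux by continuity. We set $\N\phi=\partial_\nu\cos(t\Lambda)\phi|_\Gamma$.

The next assumption specifies the set $U$ on which the metric will be recovered. It is imposed on only one of the two media being compared.

\begin{assumption}\label{A}
One of the following holds.
\begin{itemize}
\item[(A)] $U=\Omega$, and every finite energy solution $v$ of \eqref{wave} that vanishes on $\partial\Omega$ satisfies
\[
\|\Lambda v(0)\|+\|\partial_tv(0)\|\le M\|\partial_\nu v\|_{L^2((0,\tau-1/M)\times\Gamma)}.
\]
\item[(B)] $U=\Omega$, $\Gamma=\partial\Omega$, $\|G^{-1}\|_{C^3(\Ob)}\le M$ and $\tau\ge\max_{x}\dist_G(x,\partial\Omega)+1/M$.
\item[(C)] The medium is smooth. A point $x_0\in\Omega$ is joined to $\Gamma$ by a geodesic ray of length less than $\tau$, with finitely many reflections, all of whose encounters with $\partial\Omega$ are transversal. The set $U$ is a sufficiently small ball centered at $x_0$.
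\end{itemize}
\end{assumption}

By Bardos, Lebeau and Rauch \cite{BLR}, (A) holds for some $M$ if the medium is smooth and satisfies the GCC in a time less than $\tau$. This means that every generalized ray meets $\Gamma$ at a nondiffractive point within that time. As usual, rays are assumed to have no contact of infinite order with $\partial\Omega$. Cases (B) and (C) allow trapped geodesics.

The following special case of a theorem of Sakamoto \cite{Sak} is used only in Main Theorem \ref{T3}(ii). It passes from a half-space to $\Omega$ by the usual localization.

\begin{theorem}\label{Sakamoto}
Let $Q$ be a strictly hyperbolic operator of order four with constant coefficients. Suppose that $\R\times\partial\Omega$ is noncharacteristic and that the boundary operators $(1,\partial_\nu)$ satisfy the uniform Lopatinskii condition. For $\phi\in C_c^\infty(\Omega)$ there is a unique smooth solution of $QW=0$ with $W=\partial_\nu W=0$ on $(0,\tau)\times\partial\Omega$ and $(W,W_t,W_{tt},W_{ttt})|_{t=0}=(0,0,0,\phi)$. Its derivatives of order at most three are bounded by $C\|\phi\|_{L^2}$ in $C([0,\tau];L^2(\Omega))$ and in $L^2((0,\tau)\times\partial\Omega)$.
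\end{theorem}

\section{Inverse Problem and Illumination}\label{S3}

The forward problem is
\begin{align}
\partial_t^2w=\A_Gw\ \text{ in }(0,\tau)\times\Omega,\qquad
(w,\partial_tw)|_{t=0}=(\alpha,\beta),\qquad w|_{(0,\tau)\times\partial\Omega}=\gamma, \label{forward}
\end{align}
and the measurement is $\lambda=\partial_\nu w|_{(0,\tau)\times\Gamma}$. Tildes denote the same objects for a second medium. If $\gamma=\tilde\gamma$, the conormal difference used in \cite{Ac} equals $(G^{-1}\nu\cdot\nu)(\lambda-\tilde\lambda)$, so the two conventions are equivalent.

\begin{problem}
Choose $\alpha$, without knowing the media or the initial velocities, so that $\lambda-\tilde\lambda$ controls $G-\tilde G$.
\end{problem}

\begin{definition}[Illumination]\label{D}
For $\ell=1,2,\dots$ let
\[
X_\ell=\{x\in2^{-\ell}\mathbb Z^n\cap\Omega:\dist(x,\partial\Omega)\ge2^{-\ell}\},\qquad
\Xi_\ell=\{p/|p|:p\in\mathbb Z^n,\ 0<|p|\le\ell\}.
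\]
List the triples $(\ell,x,\xi)$ with $x\in X_\ell$ and $\xi\in\Xi_\ell$ as $(\ell_j,x_j,\xi_j)$, $j\ge1$, with $\ell_j$ nondecreasing. Fix a nonzero smooth $\chi\ge0$ supported in the unit ball, and put
\begin{gather*}
R_j=4^{\ell_j}2^{j^2},\qquad a_j=\ell_j^{-1-n/2}\,2^{-n\ell_j/2},\\
\psi_j(x)=R_j^{n/4-1}\chi\big(R_j^{1/2}(x-x_j)\big)\cos\big(R_j\xi_j\cdot(x-x_j)\big)\in C_c^\infty(\Omega).
\end{gather*}
For $s>-1$ we define $\theta_s=\sum_ja_jR_j^{-s}\psi_j$.
\end{definition}

The function $\theta_s$ does not depend on the medium, on $\Gamma$ or on $\tau$. By Lemma \ref{L1} below, the series converges in $H^{s+1}(\R^n)$.

\begin{main}\label{T1}
Let $k\ge2$, $-1<s<k$ and $\varepsilon>0$. Let $(G,\mu),(\tilde G,\tilde\mu)\in\mathcal M_k(M)$, and let $(G,\mu)$ satisfy Assumption \ref{A}. Consider the waves
\[
w=\cos(t\Lambda)\theta_s+w_0,\qquad \tilde w=\cos(t\tilde\Lambda)\theta_s+\tilde w_0,
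\]
where $w_0,\tilde w_0$ are any solutions of the respective wave equations with
\begin{align}
\|\partial_\nu w_0\|_{s+\varepsilon}+\|\partial_\nu\tilde w_0\|_{s+\varepsilon}\le M. \label{background}
\end{align}
Then $\|\lambda\|_s$ and $\|\tilde\lambda\|_s$ are finite, and
\begin{align}
\|G^{-1}-\tilde G^{-1}\|_{L^2(U)}\le C\,\|\lambda-\tilde\lambda\|_s. \label{estimate}
\end{align}
The constant depends only on $\Omega,\Gamma,\chi,\tau,k,s,\varepsilon,M$ and, in case (C), on $(G,\mu)$ and the ray.

In particular, take $k=2$, $G=c^{-2}g$, $\tilde G=\tilde c^{-2}g$, $\alpha=\tilde\alpha=\theta_1$ and $\gamma=\tilde\gamma=0$. Under (A) or (B),
\[
\|c^2-\tilde c^2\|_{L^2(\Omega)}\le C\,\|\lambda-\tilde\lambda\|_{H^1((0,\tau);L^2(\Gamma))},
\]
uniformly for $\beta,\tilde\beta$ in any bounded subset of $H^2(\Omega)\cap H_0^1(\Omega)$.
\end{main}

\begin{remark}
The wave $w_0$ has data $(\alpha-\theta_s,\beta,\gamma)$. None of these needs to be known, and neither does $\mu$. By scaling, $\theta_s$ can be replaced by any nonzero multiple of it. For $s<0$ and $\varepsilon=-s$, all finite energy waves $w_0,\tilde w_0$ vanishing on $\partial\Omega$ satisfy \eqref{background} for some $M$. For large $s$ and $k$, the wave $\cos(t\Lambda)\theta_s$ is a classical solution.
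\end{remark}

\begin{remark}
The time threshold in (B) is optimal. If $\tau<\max_x\dist_G(x,\partial\Omega)$, a change of the medium near a farthest point does not affect the data, by finite speed of propagation.
\end{remark}

\begin{remark}
The limited smoothness of $\theta_s$ is necessary for recovering a metric. Suppose that $\alpha\in C^{k+1}(\Omega)$ is not constant. Using $\alpha$ as a local coordinate, we find a $C^{k+1}$ diffeomorphism $\Phi\ne\mathrm{id}$, equal to the identity outside a small ball, with $\alpha\circ\Phi=\alpha$. The $C^k$ media $(G,\mu)$ and $(\Phi^*G,\mu\circ\Phi)$ then have different metrics and give the same data for $\beta=0$.
\end{remark}

\begin{remark}
Estimate \eqref{estimate} is one-sided. Inequality \eqref{level} below shows that $G\mapsto\N\theta_s$ is not H\"older continuous in the norm $\|\cdot\|_s$. Thus there is no conflict with the visibility conditions needed for the stability of linearized problems with smooth waves \cite{SU}.
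\end{remark}

We turn to smooth waves, with $n=2$ and $G=c^{-2}g$, so that $\A_G=c^2\A_g$. Fix smooth $g,\mu,c,\beta$. Let $\mathcal X$ be the set of smooth inputs $(\alpha,\gamma)$ such that the solution of \eqref{forward} is smooth on $[0,\tau]\times\Ob$ and $\A_g\alpha>0$ on $\Ob$. We give $\mathcal X$ the $C^\infty$ topology. Let $\K$ be any closed bounded subset of $C^\infty(\Ob)^2$ whose elements $(\tilde c,\tilde\beta)$ satisfy $\tilde c>0$ on $\Ob$ and agree with $(c,\beta)$ to infinite order on $\partial\Omega$. The last condition ensures that the competing waves, with the same $\mu$ and the same input, are smooth too.

\begin{main}\label{T2}
Let $n=2$ and let $(c^{-2}g,\mu)$ satisfy (A). There is an open and dense set $\mathcal U\subset\mathcal X$ such that each input in $\mathcal U$ admits a constant $C$ with
\[
C^{-1}\|\lambda-\tilde\lambda\|_1\le
\|c^2-\tilde c^2\|_{L^2(\Omega)}+\|\beta-\tilde\beta\|_{H^1(\Omega)}
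\le C\|\lambda-\tilde\lambda\|_1
\]
for all $(\tilde c,\tilde\beta)\in\K$.
\end{main}

\begin{remark}
The set $\mathcal U$ depends on $(c,\beta)$ and $\K$, but not on the competitor. We do not prove an analogue of Main Theorem \ref{T2} for $n\ge3$.
\end{remark}

The last theorem shows that some choice of the input is unavoidable.

\begin{main}\label{T3}
Let $n\ge2$, let $g$ be Euclidean and let $\mu=1$.
\begin{itemize}
\item[(i)] Let $\Omega$ be the unit ball and $c=1$. Let $\tilde c=\tilde c(|x|)>0$ be smooth and equal to $1$ near the origin and near $\partial\Omega$, with $\int_0^1dr/\tilde c(r)\ne1$. For every real polynomial $\alpha$ there are real waves $w,\tilde w\in C^\infty([0,\infty)\times\Ob)$, with speeds $c,\tilde c$, such that
\[
w(0)=\tilde w(0)=\alpha,\qquad
w=\tilde w\ \text{ and }\ \partial_\nu w=\partial_\nu\tilde w\ \text{ on }[0,\infty)\times\partial\Omega.
\]
\item[(ii)] Let $\Omega$ be arbitrary, $\Gamma=\partial\Omega$, and let $c\ne\tilde c$ be positive constants. For every $\alpha\in H_0^2(\Omega)$ there are finite energy waves with these speeds and initial data $(\alpha,0)$ such that $\gamma=\tilde\gamma$, $\lambda=\tilde\lambda$ and $\|\lambda\|_1<\infty$.
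\end{itemize}
\end{main}

\begin{example}
In (i), take $n=2$, $\alpha=|x|^2$ and $\tau>2$. Then the GCC holds, $\sigma=\A_g\tilde w$ is smooth and $\sigma|_{t=0}=4$, yet uniqueness fails. So the exceptional sets in \cite[Main Theorem 1]{Ac} and in Main Theorem \ref{T2} can be nonempty. For $n\ge3$ the illuminations $x_1,\dots,x_n,|x|^2$ satisfy the determinant condition of \cite[Main Theorem 2]{Ac}, and one $\tilde c$ serves for all of them. The speed $\tilde c$ can be arbitrarily close to $1$ in $C^\infty$, and then the spheres $|x|=r$ are strictly convex for both metrics. The failure is therefore due to the unknown velocity.
\end{example}

\begin{example}
In (ii), take $\alpha=\theta_1$ and $\tau$ large. By \eqref{scale}, condition \eqref{background} holds with $s=1$, $\varepsilon=0$ and some $M$. Hence Main Theorem \ref{T1} is false for $s=1$ and $\varepsilon=0$, and it remains false if $\theta_1$ is replaced by any other element of $H^2_0(\Omega)$. This example uses the freedom in $\gamma$. We do not know whether $\varepsilon>0$ is needed when $\alpha=\tilde\alpha=\theta_s$ and $\gamma=\tilde\gamma=0$.
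\end{example}

\section{Proof of Main Results}\label{S4}

In the lemmas and in the proof of Main Theorem \ref{T1}, constants have only the dependence stated in that theorem. The number of triples of level $\ell$ is at most $C\ell^n2^{n\ell}$, and at least $C^{-1}2^{n\ell}$ for large $\ell$. Consequently $j\gtrsim2^{n\ell_j}$ and
\begin{align}
\sum_ja_j^2<\infty,\qquad a_j\gtrsim j^{-1},\qquad 2^{-\ell_j}\gtrsim j^{-1},\qquad R_{j+1}/R_j\ge2^{2j+1}. \label{count}
\end{align}
Put $\omega_j=R_j(G^{-1}(x_j)\xi_j\cdot\xi_j)^{1/2}$, which is comparable to $R_j$.

\begin{lemma}\label{L1}
For every medium in $\mathcal M_k(M)$,
\begin{align}
\|\Lambda^r\psi_j\|\lesssim R_j^{r-1}\quad(0\le r\le k+1),\qquad
\|\Lambda(\Lambda-\omega_j)\psi_j\|\lesssim R_j^{1/2}, \label{packet}
\end{align}
and $\|\Lambda\psi_j\|\gtrsim1$ for large $j$. If $-1<s<k$, the series for $\theta_s$ converges in the domain of $\Lambda^{s+1}$ and in $H^{s+1}(\R^n)$.
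\end{lemma}

\begin{proof}
The coefficients of $\A_G$ are bounded in $C^{k-1}$ and $\psi_j$ has compact support. Hence $\|\Lambda^{k+1}\psi_j\|\lesssim\|\psi_j\|_{H^{k+1}}\lesssim R_j^k$. Interpolation with $\|\psi_j\|\lesssim R_j^{-1}$ gives the first bound.

In $-\A_G\psi_j$, the term with both derivatives on the cosine is $R_j^2(G^{-1}(x)\xi_j\cdot\xi_j)\psi_j$. The other terms have norm $O(R_j^{1/2})$. Since $|x-x_j|\le R_j^{-1/2}$ on the support, $\|(\Lambda^2-\omega_j^2)\psi_j\|\lesssim R_j^{1/2}$. This implies the second bound. The Riemann--Lebesgue lemma gives $\int|\nabla\psi_j|^2\to\frac12\int\chi^2$, which yields the lower bound.

Let $0<\delta<\min(s+1,k-s)$. For $i\le j$,
\[
R_i^{-s}R_j^{-s}|\langle\Lambda^{s+1}\psi_i,\Lambda^{s+1}\psi_j\rangle|
\le R_i^{-s}R_j^{-s}\|\Lambda^{s+1+\delta}\psi_i\|\,\|\Lambda^{s+1-\delta}\psi_j\|
\lesssim(R_i/R_j)^\delta.
\]
Convergence follows from Schur's test and \eqref{count}. The same argument applies to $(1-\Delta)^{1/2}$ on $\R^n$.
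\end{proof}

Set $b_j=R_j^{3/4}$ and $I_j=(b_j^{-1},\tau-b_j^{-1})$. Geometry enters only through the next lemma, which is proved at the end of the section. A cap is an open ball in the unit sphere.

\begin{lemma}\label{L2}
Under Assumption \ref{A} there are constants $\kappa,\rho,j_0>0$, and for each $x\in U$ a cap $\mathcal C_x$ of radius $\rho$, such that
\[
\|\N\psi_j\|_{L^2(I_j\times\Gamma)}\ge\kappa
\qquad\text{if } j\ge j_0,\ x_j\in U\text{ and }\xi_j\in\mathcal C_{x_j}.
\]
\end{lemma}

\begin{proof}[Proof of Main Theorem \ref{T1}]
The data have finite norm by Lemma \ref{L1} and \eqref{scale}. Write
\[
f=G^{-1}-\tilde G^{-1},\qquad m=\lambda-\tilde\lambda=\N\theta_s-\tilde\N\theta_s+m_0,\qquad\|m_0\|_{s+\varepsilon}\le M.
\]

\emph{Step 1: filters in time.} Fix a real even $\eta\in C_c^\infty(-1,1)$ with integral one. The function $q_j(t)=2b_j\eta(b_jt)\cos(\omega_jt)$ has Fourier transform
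\[
F_j(z)=\hat\eta\big((z-\omega_j)/b_j\big)+\hat\eta\big((z+\omega_j)/b_j\big).
\]
Let $\langle z\rangle=(1+z^2)^{1/2}$. For real $z$ and every $N$,
\begin{align}
|F_j'(z)|\lesssim b_j^{-1},\qquad
|F_j(z)|\le C_N\min\big(\langle z\rangle/R_j,\ R_j/\langle z\rangle\big)^N. \label{filter}
\end{align}
Indeed, $F_j$ is $O((b_j/R_j)^{4N})$ for $|z|\le\omega_j/2$, is $O((b_j/|z|)^N)$ for $|z|\ge2\omega_j$, and is bounded in between. By lacunarity, $\sum_jR_j^{2s}|F_j(z)|^2\lesssim\langle z\rangle^{2s}$. On $I_j$ the convolution $q_j*m$ uses only the values of $m$ on $(0,\tau)$. Applying Plancherel's theorem to extensions of $m$ and $m_0$, we get
\begin{align}
\sum_jR_j^{2s}\|q_j*m\|_{L^2(I_j\times\Gamma)}^2\lesssim\|m\|_s^2,\qquad
R_j^s\|q_j*m_0\|_{L^2(I_j\times\Gamma)}\lesssim R_j^{-\varepsilon}. \label{bessel}
\end{align}

\emph{Step 2: each filter isolates one packet.} Since $q_j$ is even, $q_j*\N\theta_s=\N F_j(\Lambda)\theta_s$. By \eqref{packet}, \eqref{filter} and the spectral theorem,
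\[
\|\Lambda(F_j(\Lambda)-F_j(\omega_j))\psi_j\|\lesssim R_j^{-1/4},\qquad
\|\Lambda F_j(\Lambda)\psi_i\|\lesssim(R_i/R_j)^{r-1}\quad(0\le r\le k+1).
\]
Taking $r=k+1$ for $i<j$ and $r=0$ for $i>j$ gives
\[
R_j^s\sum_{i\ne j}a_iR_i^{-s}\|\Lambda F_j(\Lambda)\psi_i\|
\lesssim\sum_{i<j}(R_i/R_j)^{k-s}+\sum_{i>j}(R_j/R_i)^{1+s}\lesssim2^{-\delta j}
\]
for some $\delta>0$. These bounds use no property of $F_j$ other than \eqref{filter}. So they also hold with $\tilde\Lambda,\tilde\omega_j$ in place of $\Lambda,\omega_j$ and with the same $F_j$. After decreasing $\delta$, \eqref{hidden} and \eqref{bessel} yield
\begin{align}
R_j^s\,q_j*m=a_jF_j(\omega_j)\N\psi_j-a_jF_j(\tilde\omega_j)\tilde\N\psi_j+O(2^{-\delta j})
\quad\text{in }L^2(I_j\times\Gamma). \label{recovery}
\end{align}

Let $J$ be the set of indices such that
\[
x_j\in U,\qquad\xi_j\in\mathcal C_{x_j},\qquad|f(x_j)\xi_j\cdot\xi_j|\ge R_j^{-1/8}.
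\]
For $j\in J$ we have $|\omega_j-\tilde\omega_j|\gtrsim R_j^{7/8}$, and hence $F_j(\tilde\omega_j)=O(R_j^{-1/8})$. Moreover $F_j(\omega_j)=1+O(R_j^{-1/4})$, the fluxes $\N\psi_j,\tilde\N\psi_j$ are bounded in $L^2$, and $2^{-\delta j}=o(a_j)$ by \eqref{count}. By Lemma \ref{L2}, the right side of \eqref{recovery} has norm at least $\kappa a_j/2$ for all $j\in J$ beyond a uniform index $j_1$. Thus \eqref{bessel} gives
\begin{align}
\sum_{j\in J,\ j\ge j_1}a_j^2\lesssim\|m\|_s^2. \label{sum}
\end{align}

\emph{Step 3: counting grid points.} There are $\ell_0$ and $C_0$ such that
\begin{align}
|S|\le C_0\max\{|S\xi\cdot\xi|:\xi\in\Xi_{\ell_0}\cap\mathcal C\} \label{forms}
\end{align}
for all symmetric matrices $S$ and all caps $\mathcal C$ of radius $\rho$. To see this, choose finitely many smaller caps such that every $\mathcal C$ contains one of them. Rational directions are dense in each small cap, so finitely many of the corresponding matrices $\xi\otimes\xi$ span the symmetric matrices.

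By \eqref{count} we can increase $\ell_0$ so that $\ell_j\ge\ell_0$ implies $j\ge j_1$ and $2^{-\ell_j}\ge C_0R_j^{-1/8}$. For $\ell\ge\ell_0$ let
\[
Y_\ell=\{x\in X_\ell\cap U:|f(x)|>2^{-\ell}\}.
\]
By \eqref{forms}, each point of $Y_\ell$ is $x_j$ for some $j\in J$ of level $\ell$. So \eqref{sum} gives $2^{-n\ell}\,\#Y_\ell\lesssim\ell^{n+2}\|m\|_s^2$.

The domain $U$ is smooth. After another increase of $\ell_0$, each of its points lies within $C_12^{-\ell}$ of $X_\ell\cap U$. Since $f$ is uniformly Lipschitz, there is $C_2$ such that the balls of radius $C_12^{-\ell}$ centered in $Y_\ell$ cover $\{x\in U:|f(x)|>C_22^{-\ell}\}$. Therefore
\begin{align}
\big|\{x\in U:|f(x)|>C_22^{-\ell}\}\big|\lesssim\ell^{n+2}\|m\|_s^2,\qquad\ell\ge\ell_0. \label{level}
\end{align}
As $f$ is uniformly bounded, summation over its dyadic level sets gives
\[
\int_U|f|^2\,dx\lesssim\Big(\ell_0^{n+2}+\sum_{\ell>\ell_0}4^{-\ell}\ell^{n+2}\Big)\|m\|_s^2.
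\]
This is \eqref{estimate}.

For the last assertion, $f=(c^2-\tilde c^2)g^{-1}$ and $w_0=\Lambda^{-1}\sin(t\Lambda)\beta$. By \eqref{scale}, $\|\partial_\nu w_0\|_2\lesssim\|\Lambda^2\beta\|\lesssim\|\beta\|_{H^2}$, and likewise for $\tilde w_0$. So we may take $s=\varepsilon=1$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{T2}]
We identify an input with its wave $w$, and we may assume $(c,\beta)\in\K$. The set $\K$ is compact. The compatibility conditions are the same for all its elements. So, by the usual energy estimates, $\tilde w$ is smooth and depends continuously in $C^\infty$ on $(w,\tilde c,\tilde\beta)$.

\emph{Step 1: the linear operator.} For smooth $\sigma(t,x)$ and $(b,f)\in H_0^1\times L^2$, let $T_\sigma(b,f)\in L^2((0,\tau)\times\Gamma)$ be the flux of the solution of
\[
\partial_t^2v-c^2\A_gv=f\,\partial_t\sigma,\qquad(v,\partial_tv)|_{t=0}=(b,\sigma(0)f),\qquad v|_{\partial\Omega}=0.
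\]
By \eqref{hidden}, $T_\sigma$ is bounded and depends continuously on $\sigma$ in operator norm. Taking $v=\partial_t(w-\tilde w)$ shows that
\begin{align}
\partial_t(\lambda-\tilde\lambda)=T_{\A_g\tilde w}(\beta-\tilde\beta,\ c^2-\tilde c^2). \label{linear}
\end{align}
Since $\lambda=\tilde\lambda$ at $t=0$, this proves the left inequality of the theorem.

Write $T_\sigma(b,f)=\mathcal O(b,\sigma(0)f)+K_\sigma f$, separating the contributions of the initial data and of the forcing. By (A), $\mathcal O$ has a bounded left inverse $\mathcal O^\dagger$. The operator $K_\sigma$ is compact. Indeed, let $v$ be the solution with zero initial data. The energy estimate and \eqref{hidden} apply to $\partial_tv$, and the equation then bounds $v$ in $C([0,\tau];H^2)$. Hence $\|f\|_{L^2}$ bounds $\partial_\nu v$ in
\[
H^1((0,\tau);L^2(\partial\Omega))\cap L^2((0,\tau);H^{1/2}(\partial\Omega)),
\]
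and this space embeds compactly in $L^2((0,\tau)\times\partial\Omega)$.

\emph{Step 2: a deformation through waves.} Let $\mathcal U_1$ be the open set of $w\in\mathcal X$ for which $T_{\A_gw}$ is bounded below. We show that it is dense. Choose a smooth $\alpha_*$ with $c^2\A_g\alpha_*=1$. Then $w_*=\alpha_*+t^2/2$ is a wave with zero initial velocity, so $w+zw_*\in\mathcal X$ for $w\in\mathcal X$ and $z>0$. With $\sigma=\A_gw$, we have $\A_g(w+zw_*)=\sigma+zc^{-2}$ and $K_{\sigma+zc^{-2}}=K_\sigma$. In the variables $b$ and $h=(\sigma(0)+zc^{-2})f$, the operator $\mathcal O^\dagger T_{\sigma+zc^{-2}}$ becomes
\[
(b,h)\mapsto(b,h)+\mathcal O^\dagger K_\sigma\big[(\sigma(0)+zc^{-2})^{-1}h\big].
\]
The second term is compact, is holomorphic in $\operatorname{Re}z>0$, and tends to zero in norm as $z\to+\infty$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, the operator is invertible outside a discrete subset of the half-plane. Thus $w+zw_*\in\mathcal U_1$ for arbitrarily small $z>0$.

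\emph{Step 3: the global estimate.} Let $\mathcal U$ be the set of $w\in\mathcal U_1$ such that $\lambda\ne\tilde\lambda$ for all competitors in $\K\setminus\{(c,\beta)\}$. Given $w\in\mathcal U_1$, continuity and \eqref{linear} provide a neighborhood $V\subset\mathcal U_1$ of $w$ and an open neighborhood $\K_0$ of $(c,\beta)$ in $\K$ such that the right inequality of the theorem holds uniformly on $V\times\K_0$. If $w\in\mathcal U$, then $\|\lambda-\tilde\lambda\|_0$ has a positive lower bound on the compact set $\K\setminus\K_0$, and this persists for nearby inputs. Hence $\mathcal U$ is open, and the inequality holds on all of $\K$.

It remains to prove density. Let $w\in\mathcal U_1$, with $\K_0$ as above and $V$ as small as we wish. There is an integer $r\ge2$ such that $V$ contains all elements of $\mathcal X$ that are sufficiently close to $w$ in $C^r$. Take $s=r+1$, and let $\theta^N$ be the partial sums of $\theta_s$. By Lemma \ref{L1} and Sobolev embedding, the smooth waves $\cos(t\Lambda)\theta^N$ are bounded in $C^r([0,\tau]\times\Ob)$. So for a small fixed $\delta>0$, all the waves
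\[
w^N=w+\delta\cos(t\Lambda)\theta^N
\]
belong to $V$. The difference of the fluxes for the input of $w^N$ is $\lambda-\tilde\lambda+\delta(\N-\tilde\N)\theta^N$. It is a continuous $L^2$-valued function on $\K$. By \eqref{hidden} it converges uniformly on $\K$ to
\[
\lambda-\tilde\lambda+\delta(\N-\tilde\N)\theta_s.
\]
If this limit vanishes, then $\tilde c=c$ by Main Theorem \ref{T1}, applied with $k>s$, $w_0=w/\delta$ and $\tilde w_0=\tilde w/\delta$. Then $\tilde\beta=\beta$ by (A). So the limit is bounded away from zero on $\K\setminus\K_0$, and $w^N\in\mathcal U$ for large $N$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{T3}]
(i) Every polynomial is a finite sum of terms $r^{2i+l}Y(x/r)$, where $r=|x|$ and $Y$ is a real spherical harmonic of degree $l$. By linearity it suffices to treat one term. Both wave operators preserve the angular factor $Y$. We start from two waves that are even in $t$ and correct their boundary mismatch by odd waves.

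\emph{Step 1: the mismatch.} Extend $\tilde c$ by $1$. Multiply $\alpha$ by a radial cutoff that equals $1$ near $\Ob$ and is supported in $|x|<2$. Let $v,\tilde v$ be the Dirichlet waves in $|x|<2$ with this displacement and zero velocity. All their derivatives are bounded in time, by conservation of the higher energies. For $t>0$, denote the Dirichlet and Neumann traces of $v-\tilde v$ on $\partial\Omega$ by $e_0(t)Y$ and $e_1(t)Y$, and set $e_0=e_1=0$ for $t\le0$. By finite speed of propagation, $e_0,e_1$ vanish near $t=0$. So they are smooth on $\R$, and their Laplace transforms $\hat e_0,\hat e_1$ decay rapidly on each line $\operatorname{Re}z=a>0$.

\emph{Step 2: two stationary problems.} For $\operatorname{Re}z>0$ let $\tilde V_z$ solve $\A_{\tilde c^{-2}g}\tilde V_z=z^2\tilde V_z$ in $\Omega$ with boundary value $Y$. Write $\partial_\nu\tilde V_z=\tilde D(z)Y$, and define $V_z,D(z)$ likewise for $c=1$. These functions are holomorphic in $z$. On $\operatorname{Re}z=a$ the distance from $z^2$ to $(-\infty,0]$ is at least $a^2$. So all Sobolev norms of $V_z,\tilde V_z$ grow at most polynomially on that line. We claim that for each $a>0$,
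\begin{align}
|D(z)-\tilde D(z)|\gtrsim|z|\qquad\text{for }\operatorname{Re}z=a\text{ and }|z|\text{ large}. \label{DN}
\end{align}

Let $y=\int_0^rdr'/\tilde c(r')$ and $L=y(1)\ne1$. Writing $\tilde V_z=(r/\tilde c)^{(1-n)/2}W(y)Y$ turns the equation into $W''=(z^2+q(y))W$, where $q$ is smooth on $(0,L]$ and independent of $z$. Put $\omega=iz$, so that $\operatorname{Im}\omega=a$. By conjugation it suffices to let $\operatorname{Re}\omega\to+\infty$. Near $y=0$, up to a constant factor, $W=(\pi\omega y/2)^{1/2}J_p(\omega y)$ with $p=l+(n-2)/2$. At a small fixed $y>0$ the Bessel asymptotics give
\[
W=\cos(\omega y-\vartheta)+O(|\omega|^{-1}),\qquad W'=-\omega\sin(\omega y-\vartheta)+O(1),
\]
where $\vartheta=p\pi/2+\pi/4$. Variation of constants and Gronwall's inequality extend these formulas to $y=L$. Since $|\cos(\omega L-\vartheta)|\ge\sinh(aL)$, we obtain $\tilde D=-\omega\tan(\omega L-\vartheta)+O(1)$. The same formula with $L=1$ holds for $D$. Hence
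\[
D-\tilde D=\frac{\omega\sin(\omega(L-1))}{\cos(\omega L-\vartheta)\cos(\omega-\vartheta)}+O(1).
\]
The denominator is bounded and $|\sin(\omega(L-1))|\ge\sinh(a|L-1|)$. This proves \eqref{DN}. In particular $D-\tilde D$ has at most countably many zeros. We fix $a>0$ such that none of them has real part $a$.

\emph{Step 3: the correction.} On $\operatorname{Re}z=a$ the functions
\[
h=\frac{\hat e_1-\tilde D\hat e_0}{D-\tilde D},\qquad
\tilde h=\frac{\hat e_1-D\hat e_0}{D-\tilde D}
\]
decay rapidly. They satisfy $h-\tilde h=\hat e_0$ and $Dh-\tilde D\tilde h=\hat e_1$. Therefore
\[
u(t)=\frac1{2\pi i}\int_{\operatorname{Re}z=a}e^{zt}h(z)V_z\,dz,\qquad
\tilde u(t)=\frac1{2\pi i}\int_{\operatorname{Re}z=a}e^{zt}\tilde h(z)\tilde V_z\,dz
\]
are smooth real waves on $\R\times\Ob$, and $u-\tilde u$ has traces $e_0Y,e_1Y$ for all $t\in\R$. Set
\[
w(t)=v(t)-u(t)+u(-t),\qquad\tilde w(t)=\tilde v(t)-\tilde u(t)+\tilde u(-t).
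\]
Both waves equal $\alpha$ at $t=0$. For $t\ge0$ the traces of $w-\tilde w$ are $e_0(-t)Y=0$ and $e_1(-t)Y=0$.

(ii) Let $P=\partial_t^2-c^2\Delta$ and $\tilde P=\partial_t^2-\tilde c^2\Delta$. Since $c\ne\tilde c$, the product $P\tilde P$ is strictly hyperbolic, and the boundary is noncharacteristic. For a nonreal time frequency, each factor has exactly one normal frequency $\xi_n$ with positive imaginary part. The boundary symbols $1,\xi_n$ are their own remainders modulo the monic quadratic with these two roots. So the Lopatinskii determinant is identically $1$, and Theorem \ref{Sakamoto} applies.

First let $\alpha\in C_c^\infty(\Omega)$. Take $W$ from that theorem with $\phi=(c^2-\tilde c^2)\Delta\alpha$, and set
\[
w=\alpha+\frac{c^2}{c^2-\tilde c^2}\int_0^t\tilde PW\,dt',\qquad\tilde w=w-\partial_tW.
\]
Then $\partial_tPw=0$ and $\partial_t^2w(0)=c^2\Delta\alpha$, so $Pw=0$. It follows that
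\[
\tilde Pw=(1-\tilde c^2/c^2)\,\partial_t^2w=\tilde P\partial_tW,
\]
that is, $\tilde P\tilde w=0$. Both waves have initial data $(\alpha,0)$, and their lateral Cauchy data agree. Theorem \ref{Sakamoto} bounds their energy norms and $\|\lambda\|_1$ by $C\|\alpha\|_{H^2}$. The construction is linear, so it extends by density to $H_0^2(\Omega)$.
\end{proof}

It remains to prove the lemma used in Main Theorem \ref{T1}.

\begin{proof}[Proof of Lemma \ref{L2}]
In case (A), $I_j$ contains an interval of length $\tau-1/M$ for large $j$. The claim then follows, for all directions, from conservation of energy and $\|\Lambda\psi_j\|\gtrsim1$.

In cases (B) and (C) we test against Gaussian beams \cite{Ral,KKL}. We recall their construction in order to keep track of the constants. Extend $G^{-1}$ and $\varrho$ to $\R^n$ with uniform positivity and uniform $C^3$ and $C^2$ bounds, respectively, and smoothly in case (C). Write $R=R_j$, $P=\partial_t^2-\A_G$ and $H(x,p)=(G^{-1}(x)p\cdot p)^{1/2}$.

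\emph{Step 1: beams.} Let $\dot x=H_p$, $\dot p=-H_x$ be a ray. Along it, solve
\[
\dot B+H_{xx}+H_{xp}B+BH_{px}+BH_{pp}B=0
\]
with a symmetric initial value $B_0$ such that $\operatorname{Im}B_0>0$. The solution is $B=ZY^{-1}$, where $(Y,Z)$ solves the linearized Hamiltonian system with initial value $(I,B_0)$. The matrices $Y,Z$ are bounded on bounded time intervals, and $(Y^*Z-Z^*Y)/2i=\operatorname{Im}B_0$ is conserved. It follows that $Y^{-1}$ and $B$ are bounded and that $\operatorname{Im}B\gtrsim I$. Put $y=x-x(t)$ and
\[
\varphi=p(t)\cdot y+\tfrac12B(t)y\cdot y,\qquad \zeta=R^{n/4-1}u(t)e^{iR\varphi}.
\]
Here $u$ solves the linear equation $2\varphi_t\dot u+uP\varphi=0$ at $y=0$, where $\varphi_t=-H\ne0$. The assumed regularity bounds two time derivatives of $x,p,B,u$. By Taylor's formula,
\[
\varphi_t^2-G^{-1}\nabla\varphi\cdot\nabla\varphi=O(|y|^3+|y|^4),\qquad
2\varphi_t\dot u+uP\varphi=O(|y|+|y|^2).
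\]
Since
\[
P\zeta=R^{n/4-1}e^{iR\varphi}\big[-R^2(\varphi_t^2-G^{-1}\nabla\varphi\cdot\nabla\varphi)u+iR(2\varphi_t\dot u+uP\varphi)+\ddot u\big]
\]
and $\operatorname{Im}\varphi\gtrsim|y|^2$, we obtain
\begin{align}
\|P\zeta(t)\|_{L^2(\R^n)}\lesssim R^{-1/2},\qquad
\|\partial_t\zeta(t)\|_{L^2(\partial\Omega)}^2\lesssim R^{1/2}e^{-Rd(t)^2/C}. \label{beam}
\end{align}
Here $d(t)$ is the signed Euclidean distance from $x(t)$ to $\partial\Omega$, positive outside $\Omega$.

\emph{Step 2: the test function.} We choose the caps so that, for $\xi_j\in\mathcal C_{x_j}$, there is a function $z$ with the following properties. It vanishes near $t=\tau$. Near $t=0$ it is the beam with $(x,p,B,u)|_{t=0}=(x_j,\xi_j,iI,1)$. With $S=(0,\tau)\times\partial\Omega$, it satisfies
\begin{align}
\sup_t\|Pz(t)\|_{L^2(\Omega)}=o(1),\qquad
\|z_t\|_{L^2(S)}\lesssim1,\qquad
\|z_t\|_{L^2(S\setminus(I_j\times\Gamma))}=o(1), \label{test}
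\end{align}
uniformly as $j\to\infty$.

In case (B), take a shortest geodesic from a given $x\in\Omega$ to $\partial\Omega$, and let $T\le\tau-1/M$ be its length. It meets the boundary $G$-orthogonally, so $\dot d(T)\ge M^{-1/2}$. Hence there is a uniform $t_0\in(0,1/(4M))$ such that $\dot d\gtrsim1$ for $|t-T|\le2t_0$. For $0\le t\le T-t_0$, minimality gives $\dist_G(x(t),\partial\Omega)=T-t$, so $|d(t)|\gtrsim t_0$. Also $d\gtrsim t_0$ on $[T+t_0,T+2t_0]$. These three bounds persist for initial covectors in a cap $\mathcal C_x$ of uniform radius.

Let $z$ be the beam multiplied by a time cutoff that falls from $1$ to $0$ on $[T+t_0,T+2t_0]$. The cutoff changes $Pz$ in $\Omega$ by an exponentially small amount. Thus \eqref{beam} gives the first two bounds in \eqref{test}; for the second, use $d$ as the variable of integration near $T$. For the third, only $0<t<b_j^{-1}$ contributes, and the squared norm there is $O(R^{1/2}b_j^{-1})=O(R^{-1/4})$.

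In case (C), choose $U$ and one cap so small that all the corresponding rays follow the given one, with uniformly transversal encounters, and end in a compact subset of $\Gamma$ before a fixed time less than $\tau$. Use one beam for each segment. Continue it briefly past each boundary endpoint, and cut it off in time while its center is at a fixed positive distance from $\Ob$. Let $z$ be the sum of these beams.

At a reflection point $(t_1,x^1)$, the initial values of the outgoing beam $\zeta^+$ are determined by the incoming beam $\zeta^-$ as follows. By the law of reflection, the restrictions of $\varphi^\pm$ to $S$ agree to first order at that point. By transversality, each of $y^\pm=x-x^\pm(t)$ is a local coordinate system on $S$. So there is a unique symmetric $B^+(t_1)$ for which the restrictions agree to second order, and its imaginary part is positive definite. We also set $u^+(t_1)=-u^-(t_1)$. If $e$ is the distance to $(t_1,x^1)$, then on $S$ near that point
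\[
|\partial_t(\zeta^++\zeta^-)|\lesssim R^{n/4}(e+Re^3+R^{-1})\exp(-Re^2/C).
\]
The $L^2(S)$ norm of this expression is $O(R^{-1/2})$. Away from the reflections and from the final encounter, the trace of $z_t$ is exponentially small. The final encounter takes place inside $I_j\times\Gamma$, where \eqref{beam} applies. This proves \eqref{test}.

\emph{Step 3: pairing.} Let $v=\cos(t\Lambda)\psi_j$ and
\[
E(t)=\int_\Omega(v_tz_t+G^{-1}\nabla v\cdot\nabla z)\,\varrho\,dx.
\]
Since $v$ vanishes on $\partial\Omega$ and $E(\tau)=0$, Green's formula gives
\begin{align}
-E(0)=\int_0^\tau\!\!\int_\Omega v_t\,Pz\,\varrho\,dx\,dt+\int_S(G^{-1}\nu\cdot\nu)\,\partial_\nu v\;z_t\,\varrho\,dS\,dt. \label{green}
\end{align}
At $t=0$ we have $v_t=0$ and $z=R^{n/4-1}\exp(iR\xi_j\cdot y-R|y|^2/2)$. Rescale $y$ by $R^{1/2}$ and use the identity $-ie^{i\vartheta}\sin\vartheta=(1-e^{2i\vartheta})/2$. The oscillating part tends to zero, so
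\[
E(0)=\tfrac12\varrho(x_j)\,\big(G^{-1}(x_j)\xi_j\cdot\xi_j\big)\int_{\R^n}\chi(y)e^{-|y|^2/2}\,dy+o(1).
\]
Thus $|E(0)|\gtrsim1$ for large $j$. The energy of $v$ is bounded, and so is $\|\partial_\nu v\|_{L^2(S)}$ by \eqref{hidden}. Now \eqref{test} and \eqref{green} give $1\lesssim\|\N\psi_j\|_{L^2(I_j\times\Gamma)}+o(1)$, which proves the lemma.
\end{proof}

\end{document}
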